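# Painlevé VI from the $D_4^{(1)}$ hierarchy by interpolation at four points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuji and Suzuki showed that a similarity reduction of a Drinfeld–Sokolov hierarchy of type $D_4^{(1)}$ is equivalent to the sixth Painlevé equation. We give a short proof that can be checked by hand. A duality argument turns the reduction into one equation $S'=[U,S]$. Both Painlevé equations are then read off from one polynomial identity, which is verified at four points. The proof gives both directions, for all parameters and all solutions.

## 1. Introduction

**Known results.** Noumi and Yamada [NY] found an $\widehat{\mathfrak{so}}(8)$ Lax pair for the sixth Painlevé equation $P_{\rm VI}$. Kakei and Kikuchi [KK] obtained $P_{\rm VI}$ from the $\widehat{\mathfrak{gl}}_3$ hierarchy. Fuji and Suzuki [FS1, Theorem 4.2] then obtained it from a hierarchy of type $D_4^{(1)}$. This is the theorem we reprove.

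The proof in [FS1] expands the unknowns in fourteen coordinates and eliminates them using fifteen linear and quadratic relations. It then gauges the resulting Lax pair into a Borel subalgebra and expands the compatibility condition. The elimination and the final expansion are not printed.

The note [SF] relates this construction to [NY]. The paper [FS2] treats type $D_{2n+2}^{(1)}$, and for $n=1$ it gives a second derivation, with a different time variable. It uses three successive gauge transformations and states the coefficients of the final Lax operator without derivation. The recent paper [S] treats type $A$. I know of no simpler derivation in type $D_4^{(1)}$ than these.

**What is new.** The proof below differs from them in three ways.

1. A coordinate-free argument (Lemma 1) replaces the elimination. It also shows that the last normalization equation holds automatically. This is needed to pass from $P_{\rm VI}$ back to the hierarchy, and is not discussed in [FS1].
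2. The Lax operator is never computed in full. Only three of its coefficients matter, and they are the coefficients of a quadratic polynomial whose values at four points are known (Lemma 4).
3. There is no genericity assumption. In particular we cover the solutions with $\mu\equiv0$, where the formula for $\lambda$ in [FS1] is undefined.

**What is borrowed.** The variables $\lambda,\mu$ and the conjugation by $\exp(\lambda f_2)$ come from [FS1]. The formula $U=[w,\Lambda_1]$ in Lemma 1 is suggested by the dressing transformation used there. Equations of the shape (4) and (6) appear for type $A$ in [S, §3.2]. The argument that $E=0$ in Section 5 is a version of [FS2, Lemma 4.1]. For another description of $P_{\rm VI}$ as a non-autonomous top on $\mathfrak{sl}_2$, see [LOZ]. No result of these papers is used in the proof.

## 2. Statement

Indices $j,k$ run over $\{0,1,3,4\}$, and a prime means $d/dt$. All statements are local. Functions of $t$ are meromorphic on a disc, which we may replace by a smaller disc. Linear algebra is done over the field of these functions, so "nonzero" means "not identically zero".

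### The Lie algebra

Let $\mathfrak g$ be the affine Lie algebra of type $D_4^{(1)}$, with Cartan subalgebra $\mathfrak h$ and Chevalley generators $e_i,f_i,h_i$ $(0\le i\le4)$. Node $2$ is the middle node of the Dynkin diagram, and $K=2h_2+\sum_jh_j$ spans the centre. The normalized invariant form satisfies
$$(h_j|h_k)=2\delta_{jk},\qquad (h_2|h_j)=-1,\qquad (h_2|h_2)=2 .$$

Fix $d_s\in\mathfrak h$ with $(d_s|h_2)=0$ and $(d_s|h_j)=1$, so that $(d_s|K)=4$. Let $\mathfrak g_m$ be the $m$-eigenspace of $\operatorname{ad}d_s$. The form pairs $\mathfrak g_m$ and $\mathfrak g_{-m}$ nondegenerately [K, Theorem 2.2]. With $e_{2j}=[e_2,e_j]$, we have
$$\mathfrak g_0=\mathfrak h\oplus\mathbb Ce_2\oplus\mathbb Cf_2,\qquad \mathfrak g_1=\bigoplus_jV_j,\qquad V_j=\mathbb Ce_j\oplus\mathbb Ce_{2j}.$$
By the Chevalley relations, $H+xe_2+yf_2$ with $H\in\mathfrak h$ acts on $V_j$, in the basis $e_j,e_{2j}$, by the matrix
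$$\begin{pmatrix}(H|h_j)&y\\ x&(H|h_j)+(H|h_2)\end{pmatrix}.\tag{1}$$
These four matrices differ by scalars. They all vanish exactly when the element is a multiple of $K$.

Let $\mathfrak l$ be the span of $h_0,\dots,h_4,e_2,f_2$. It is the orthogonal complement of $K$ in $\mathfrak g_0$.

### The similarity reduction

The hierarchy is built on the commuting elements
$$\Lambda_1=-e_0+e_1+e_3-e_{21}+e_{23}+e_{24},\qquad \Lambda_2=e_1-e_3+e_4+e_{20}+e_{21}+e_{23}.$$
(They commute because $[e_j,e_k]=[e_{2j},e_{2k}]=[e_j,e_{2j}]=0$ and $[e_j,e_{2k}]=[e_k,e_{2j}]$, by the Serre relations.)

The similarity reduction [FS1, (2.4), (4.1)] is the following system for $\mathfrak l$-valued functions $U_1,U_2$ of $(t_1,t_2)$, where $i,l\in\{1,2\}$:
$$\partial_1U_2-\partial_2U_1=[U_1,U_2],\tag{D1}$$
$$[U_1,\Lambda_2]=[U_2,\Lambda_1],\tag{D2}$$
$$2(d_s|\partial_iU_l)+\varepsilon\,(U_i|U_l)=0,\tag{D3}$$
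$$(t_1\partial_1+t_2\partial_2)U_i=-U_i.\tag{D4}$$
We call this system (D). The sign $\varepsilon$ is derived as $+1$ in [FS1, (2.6)] but printed as $-1$ in [FS1, (4.1)]. We allow either sign.

### The Painlevé system

Put
$$p_0=-t,\qquad p_1=\frac{1+t}{1-t},\qquad p_3=\frac{t-1}{t+1},\qquad p_4=\frac1t,$$
$$F_j=\lambda-p_j,\qquad \Theta_j=\prod_{k\ne j}(F_j-F_k),\qquad \vartheta=\Theta_0\frac d{dt}.$$
Let $s_m$ be the $m$-th elementary symmetric polynomial in the four $F_k$. Let $s_m^{(j)}$ be the same polynomial in the three $F_k$ with $k\neq j$.

For constants $\theta=(\theta_j)$ put $\rho=-\frac12\sum_j\theta_j$. The symmetric form of $P_{\rm VI}$ (see [Kaw, FS1]) is the following system (P) for $\lambda(t),\mu(t)$:
$$\vartheta F_j=2\mu s_4-\sum_k\theta_ks_3^{(k)}+\Theta_j,\tag{P1}$$
$$\vartheta\mu=-\mu^2s_3+\mu\sum_j\theta_js_2^{(j)}-\rho\sum_j(\theta_j+\rho)F_j.\tag{P2}$$
These are equations (0.2) and (0.3) of [FS1], with $F_2=\mu$, $\alpha_j=\theta_j+1$ and $\alpha_2=\rho$. Thus $2\alpha_2+\sum_j\alpha_j=4$, as in the introduction of [FS1]. (In Section 4 there, this $4$ is misprinted as $1$.)

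### The equivalence

To a solution of (D) attach
$$S(t)=t\,U_1(t,1)+U_2(t,1).$$
To $\theta,\lambda,\mu$ attach
$$\begin{aligned}S_\theta(\lambda,\mu)&=e^{\lambda\operatorname{ad}f_2}\Big(\kappa K-\tfrac12\sum_j\theta_jh_j+\mu e_2\Big)\\&=\kappa K-\tfrac12\sum_j\theta_jh_j+\mu e_2-\lambda\mu h_2-\lambda(\lambda\mu+\rho)f_2,\end{aligned}\tag{2}$$
where
$$\kappa=\tfrac1{16}\sum_j(2\theta_j+\varepsilon\theta_j^2).\tag{3}$$
For $\varepsilon=1$, the equation $S=S_\theta(\lambda,\mu)$ is exactly the change of variables in [FS1, §4].

**Theorem.** *Under the specialization $t_1=t$, $t_2=1$, the systems* (D) *and* (P) *are equivalent. More precisely:*

**(a)** *For every $\theta$ and every solution $(\lambda,\mu)$ of* (P), *exactly one solution of* (D) *has $S=S_\theta(\lambda,\mu)$.*

**(b)** *If a solution of* (D) *has $S=S_\theta(\lambda,\mu)$ with $(\mu,\rho)\ne(0,0)$, then $(\lambda,\mu)$ solves* (P).

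**(c)** *Every solution of* (D) *comes from a solution of* (P) *as in* (a).

The condition in (b) is necessary, because (2) does not involve $\lambda$ when $\mu=\rho=0$. In all other cases, $S$ and $\theta$ determine $\lambda$ and $\mu$ rationally.

## 3. Reduction to one equation

Put $\Lambda=t\Lambda_1+\Lambda_2$, so that $\Lambda'=\Lambda_1$. The component of $\Lambda$ in $V_j$ is
$$n_j\binom{p_j}{1},\qquad (n_0,n_1,n_3,n_4)=(1,\ 1-t,\ 1+t,\ t).$$

**Lemma 1.** *For every $\mathfrak l$-valued function $S(t)$, the equation*
$$[U,\Lambda]=[S,\Lambda_1]\tag{4}$$
*has an $\mathfrak l$-valued solution $U$, unique up to adding a multiple of $K$. Every such solution satisfies*
$$(S|U')+(U|U)=(U|S').\tag{5}$$

*Proof.* Suppose $A\in\mathfrak g_0$ commutes with $\Lambda$. Then the $j$-th matrix (1) of $A$ kills $(p_j,1)^T$. The four matrices differ by scalars, so each has four pairwise independent eigenvectors. Hence each is scalar, and therefore zero. So the kernel of $\operatorname{ad}\Lambda:\mathfrak g_0\to\mathfrak g_1$ is spanned by $K$. This proves uniqueness.

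By duality, the image of $\operatorname{ad}\Lambda:\mathfrak g_{-1}\to\mathfrak g_0$ is $K^\perp=\mathfrak l$. Write $S=[w,\Lambda]$ with $w\in\mathfrak g_{-1}$. Then $U=[w,\Lambda_1]$ is orthogonal to $K$, and it solves (4) because $\Lambda$ and $\Lambda_1$ commute.

Differentiating (4) gives $[U',\Lambda]+[U,\Lambda_1]=[S',\Lambda_1]$. Pairing this with $w$ gives (5). Adding a multiple of $K$ to $U$ changes no term of (5). ∎

**Lemma 2.** *The map $(U_1,U_2)\mapsto S$ is a bijection from the solutions of* (D) *to the $\mathfrak l$-valued solutions of*
$$S'=[U,S],\qquad 2(d_s|S)=\varepsilon(S|S),\tag{6}$$
*where $U$ is given by Lemma 1.*

*Proof.* Equation (D4) says that $U_1,U_2$ are homogeneous of degree $-1$. Its solutions therefore correspond to arbitrary pairs of functions $U=U_1(t,1)$ and $S$. By homogeneity, (D1)–(D3) need only be checked at $t_2=1$. There $U_2=S-tU$ and $\partial_2U_1=-(tU)'$. So (D1) becomes $S'=[U,S]$, and (D2) becomes (4).

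Assume these two equations, and let $N_{il}$ be the left side of (D3). By (D1), $N_{12}-N_{21}=2(d_s|[U_1,U_2])=0$. So (D3) is equivalent to the vanishing of the following three quantities, which we evaluate using (D4):
$$\begin{aligned}\textstyle\sum_{i,l}t_it_lN_{il}&=-2(d_s|S)+\varepsilon(S|S),\\ \textstyle\sum_it_iN_{i1}&=-2(d_s|U)+\varepsilon(S|U),\\ N_{11}&=2(d_s|U')+\varepsilon(U|U).\end{aligned}$$
The first gives the algebraic condition in (6). The second vanishes for exactly one choice of the free multiple of $K$ in $U$, because $(d_s|K)=4$ and $(S|K)=0$.

Finally, $(U|S')=(U|[U,S])=0$, so (5) gives $(S|U)'=-(U|U)$. The third quantity is therefore minus the derivative of the second, and imposes no further condition. ∎

## 4. Interpolation

We first record how the four components of $\Lambda$ move. Put $\nu_j=\vartheta n_j/n_j$.

**Lemma 3.** *We have $\vartheta p_j=-\Theta_j$. For any function $\lambda$ there is a function $\nu$, independent of $j$, such that $\nu_j=\nu+s_1F_j-2F_j^2$.*

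*Proof.* Take upper signs for $j=0,4$ and lower signs for $j=1,3$. The formulas for $p_j$ and $n_j$ give
$$(1+t^2)\,p_j'=\mp(1+p_j^2),\qquad (1+t^2)\,n_j'/n_j=t\pm p_j .$$
Put $a=t-1/t$ and $b=4/a$. Then $p_0,p_4$ are the roots of $x^2+ax-1$, and $p_1,p_3$ are the roots of $x^2+bx-1$. For $j=0,4$ it follows that
$$\Theta_j=\prod_{k\ne j}(p_k-p_j)=(-p_j^{-1}-p_j)(p_j^2+bp_j-1)=(a-b)(1+p_j^2).$$
For $j=1,3$ the same holds with $a$ and $b$ exchanged. In particular $\Theta_0=(a-b)(1+t^2)$, and hence $\vartheta p_j=-\Theta_j$.

Using the quadratic equation for $p_j$ again,
$$\nu_j=(a-b)(t\pm p_j)=(a-b)t+2-(a+b)p_j-2p_j^2 .$$
Now substitute $p_j=\lambda-F_j$ and use $s_1=4\lambda+a+b$. ∎

Let $S$ be any $\mathfrak l$-valued function, let $U$ be as in Lemma 1, and let $\lambda$ be any function. Put $g=e^{-\lambda\operatorname{ad}f_2}$ and write
$$gS=H+\mu e_2+\psi f_2,\qquad H=\kappa K-\tfrac12\sum_j\theta_jh_j,\qquad \rho=-\tfrac12\sum_j\theta_j,\tag{7}$$
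$$\Theta_0\,gU=G+Xe_2+Yf_2,\qquad G\in\mathfrak h,\qquad Z=(G|h_2).$$
For the moment $\kappa$ and the $\theta_j$ are functions, defined by (7). Note that $(H|h_j)=-\theta_j$ and $(H|h_2)=-\rho$.

**Lemma 4.** *We have*
$$\begin{aligned}Y&=\nu\psi+2\mu s_4-\sum_j\theta_js_3^{(j)},\\ Z&=s_1\psi-\nu\rho-\mu s_3+\sum_j\theta_js_2^{(j)},\\ X&=2\psi+\nu\mu-\sum_j(\theta_j+\rho)F_j.\end{aligned}$$

*Proof.* Write (4) as $[\Theta_0U,\Lambda]=[S,\vartheta\Lambda]$. Apply $g$, which acts on $V_j$ by $\left(\begin{smallmatrix}1&-\lambda\\0&1\end{smallmatrix}\right)$. By (1) and Lemma 3, the $V_j$-component divided by $n_j$ is
$$\begin{pmatrix}c_j&Y\\X&c_j+Z\end{pmatrix}\binom{-F_j}{1}=\begin{pmatrix}-\theta_j&\psi\\ \mu&-\theta_j-\rho\end{pmatrix}\left[\nu_j\binom{-F_j}{1}-\Theta_j\binom10\right],$$
where $c_j=(G|h_j)$. Multiplying on the left by the row $(1,F_j)$ removes $c_j$:
$$Y+ZF_j-XF_j^2=\nu_j(\psi-\rho F_j-\mu F_j^2)+\Theta_j(\theta_j-\mu F_j).\tag{8}$$

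Let $R(z)=\prod_j(z-F_j)$ and $R_z=dR/dz$, so that $R_z(F_j)=\Theta_j$. We claim that
$$\boxed{\,Y+Zz-Xz^2=(\nu+s_1z-2z^2)(\psi-\rho z-\mu z^2)+\sum_j\frac{\theta_jR}{z-F_j}+\mu\,(2R-zR_z).\,}\tag{9}$$
By (8) and Lemma 3, the two sides agree at the four distinct points $z=F_j$. Moreover,
$$\frac{R}{z-F_j}=z^3-(s_1-F_j)z^2+s_2^{(j)}z-s_3^{(j)},\qquad 2R-zR_z=-2z^4+s_1z^3-s_3z+2s_4 .$$
So the $z^4$ terms in (9) cancel, and both sides have degree at most $3$. This proves (9). The coefficients of $1$, $z$ and $z^2$ give the three formulas, using $\sum_j\theta_j=-2\rho$ for the last. ∎

## 5. Proof of the theorem

By Lemma 2 we may replace (D) by (6). Keep the notation (7), and put $E=Y-\vartheta\lambda$. Applying $g$ turns $S'=[U,S]$ into $\vartheta(gS)=[G+Xe_2+Ef_2,\ gS]$. Its components are
$$\vartheta\mu=Z\mu+\rho X,\qquad \vartheta H=(X\psi-\mu E)\,h_2,\qquad \vartheta\psi=-Z\psi-\rho E.\tag{10}$$
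Pairing the middle equation with $h_2$ gives
$$\vartheta\rho=2(\mu E-X\psi).\tag{11}$$

When $\psi=0$, Lemmas 3 and 4 give the following dictionary.

* The equation $E=0$ is (P1), since $\vartheta F_j=\vartheta\lambda+\Theta_j$.
* The first equation of (10) is (P2), since the terms containing $\nu$ cancel in $Z\mu+\rho X$.
* The algebraic condition in (6) is (3). Indeed, $g$ preserves $d_s$ and the form, so $2(d_s|S)=8\kappa-\sum_j\theta_j$ and $(S|S)=\frac12\sum_j\theta_j^2$.

**Proof of (a).** For $S=S_\theta(\lambda,\mu)$ we have $\psi=0$, $H$ is constant, and (3) holds. By the dictionary, (P) gives $E=0$ and the first equation of (10). The other two equations of (10) then read $0=0$. So $S$ solves (6).

**Proof of (b).** We prove slightly more. Let $S$ solve (6), and let $\lambda$ be any function for which $\psi=0$ and $(\mu,\rho)\ne(0,0)$ in (7). By (10) and (11),
$$\rho E=0,\qquad \vartheta\rho=2\mu E .$$
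If $E\neq0$, these give $\rho=0$ and then $\mu=0$, which is excluded. So $E=0$, and $H$ is constant by (10). By the dictionary, $S=S_\theta(\lambda,\mu)$ with constant $\theta$, and $(\lambda,\mu)$ solves (P).

**Proof of (c).** Let $S$ solve (6), and let $\rho_0,\psi_0$ be the values of $\rho,\psi$ for $\lambda=0$. For general $\lambda$, the coefficient $\mu$ is unchanged, while
$$\rho=\rho_0-2\mu\lambda,\qquad \psi=\psi_0+\rho_0\lambda-\mu\lambda^2 .$$
There are three cases.

*Case 1: $(\mu,\rho_0)\ne(0,0)$.* Choose $\lambda$ to be a root of $\psi=0$. Then $(\mu,\rho)\neq(0,0)$, and the proof of (b) applies.

*Case 2: $\mu=\rho_0=\psi_0=0$.* Then $gS=S=H$ for every $\lambda$, and $H$ is constant by (10). Equation (P2) reads $0=0$. Choose for $\lambda$ any solution of the first-order equation $\vartheta\lambda=-\sum_j\theta_js_3^{(j)}$, which is (P1). Then $S=S_\theta(\lambda,0)$.

*Case 3: $\mu=\rho_0=0$ and $\psi_0\ne0$.* We show that this cannot occur. Take $\lambda=0$, so that $\vartheta F_j=\Theta_j$. Equation (11) gives $X=0$. Hence the $\theta_j$ are constant by (10), and $2\psi=\sum_k\theta_kF_k$ by Lemma 4. The last equation of (10) becomes an identity between rational functions of $t$:
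$$\sum_k\theta_k\Theta_k=-2\psi\Big(s_1\psi+\sum_k\theta_ks_2^{(k)}\Big).$$
The functions $F_0,F_1,F_3,F_4$ have their only poles at $t=\infty,1,-1,0$ respectively. Divide by $F_j^3$ and let $t$ tend to the pole of $F_j$. This gives $\theta_j=-\theta_j^2/2$, so each $\theta_j$ is $0$ or $-2$. Since $\sum_j\theta_j=-2\rho_0=0$, all the $\theta_j$ vanish. Then $\psi_0=0$, a contradiction. ∎
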